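\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Zeros of the Peierls--Nabarro barrier \\ in saturable lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The discrete nonlinear Schr\"odinger equation with saturable nonlinearity is studied on the
one-dimensional lattice. Its Peierls--Nabarro barrier, the energy difference between on-site and
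inter-site solitons, has long been observed numerically to vanish repeatedly. We prove that, for
every value of the coupling, the barrier changes sign infinitely often as the power grows. We find
its asymptotic shape, a triangle wave, and locate all of its large zeros. We also prove that ground
states of large power are symmetric, and that they switch between the two types of soliton exactly
at these zeros. For small lattice spacing, we obtain the exponentially small oscillating asymptotics
of the barrier at fixed frequency, and with it an infinite sequence of transparent points. The proofs
use complex orbits on the unstable curve of a reversible two-dimensional map.
\end{abstract}

\section{Introduction}

A lattice has no continuous translations, and its standing solitons are usually centered either at a
site or halfway between two sites. The energy difference between these two states is called the
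Peierls--Nabarro barrier and is the standard measure of pinning \cite{JJ}. For the discrete nonlinear
Schr\"odinger (DNLS) equation with a power nonlinearity, ground states were constructed in \cite{W}.
In the cubic case, an exponentially small upper bound on the barrier was proved in \cite{JW}.

Arrays of photorefractive waveguides are modeled by the DNLS equation with a saturable nonlinearity.
For this model, Had\v{z}ievski, Maluckov, Stepi\'c and Kip \cite{HMSK} found in 2004 that the computed
barrier has multiple zeros as a function of the power. Melvin, Champneys, Kevrekidis and Cuevas
\cite{MCKC} compared the two solitons at equal frequency, computed a sequence of zeros of that
barrier, and named them transparent points. Further computations at high power are reported
in \cite{NVS}.

The rigorous theory is much less complete. Solitons were constructed by variational methods in
\cite{PR,H}. At one special frequency there is an explicit translation-invariant family of
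solitons \cite{KRSS}. The work closest to ours is by Alfimov, Korobeinikov, Lustri and Pelinovsky
\cite{AKLP}. They proved that the continuous soliton has a quadruplet of complex singularities nearest
to the real axis. From it they derived a formal asymptotic law for an infinite sequence of lattice
spacings, which agrees with the computed transparent points. To our knowledge, it has remained open
whether either barrier has infinitely many zeros. We prove that both do.

The saturable DNLS equation is
\begin{equation}\label{DNLS}
i\dot\psi_n+\Delta\psi_n-\frac{b\,\psi_n}{1+|\psi_n|^2}=0,\qquad n\in\Z,
\end{equation}
where $b>0$, $\nabla u_n=u_{n+1}-u_n$ and $\Delta u_n=\nabla u_n-\nabla u_{n-1}$. Put
$$
g(u)=\frac{u}{1+u^2},\qquad G(u)=\log(1+u^2).
$$
Standing waves $\psi_n=e^{-i\nu t}u_n$ with real profiles solve
\begin{equation}\label{stat}
\Delta u_n+\nu u_n=b\,g(u_n).
\end{equation}
The flow of (\ref{DNLS}) conserves the energy and the power,
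$$
E(u)=\sum_n|\nabla u_n|^2+b\sum_n G(|u_n|),\qquad Q(u)=\sum_n|u_n|^2 .
$$
A \emph{ground state} of power $P$ is a minimizer of $E$ in $\ell^2(\Z;\C)$ subject to $Q=P$.
For $\sigma\in\{0,1\}$, let $\cK_\sigma$ be the cone of nonnegative $u\in\ell^2(\Z)$ that satisfy
$u_{\sigma-n}=u_n$ and are nondecreasing for $n\le0$. Nonzero solutions of (\ref{stat}) in $\cK_0$ are
\emph{on-site} solitons, and those in $\cK_1$ are \emph{inter-site} solitons. By Proposition
\ref{exist} below, the least energy of a soliton of type $\sigma$ and power $P$ is
$$
e_\sigma(P)=\min\{E(u):\ u\in\cK_\sigma,\ Q(u)=P\}.
$$
The barrier at fixed power is $e_0-e_1$. Our main result places no restriction on $b$.

\begin{theorem}\label{main1}
Let $b>0$. There is a smooth increasing function $\ell(P)$, defined for large $P$, such that
$P\sim\pi^{-2}b\,\ell^3\log\ell$ and
\begin{equation}\label{triangle}
e_0(P)-e_1(P)=\frac{6b\log\ell}{\ell}\left[{\rm dist}(\ell,2\Z)-\frac12+o(1)\right]
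\quad\mbox{as}\quad P\to\infty .
\end{equation}
Moreover, the following holds for sufficiently large $P$.
\begin{itemize}
\item[(i)] The zeros of $e_0-e_1$ form a sequence $P_m$, one for each large integer $m$, with
$\ell(P_m)=m+\frac12+o(1)$. In particular, $P_m\sim\pi^{-2}b\,m^3\log m$. The barrier changes sign at
each $P_m$.
\item[(ii)] Up to a constant phase and a translation, every ground state is an on-site or an
inter-site soliton.
\item[(iii)] For $P_{m-1}<P<P_m$, all ground states are on-site if $m$ is even and inter-site if $m$
is odd. For $P=P_m$ there are ground states of both types.
\end{itemize}
\end{theorem}

The second result concerns small lattice spacing, the regime of \cite{AKLP}. Let $\nu=h^2$ and
$b=\theta h^2$, where $\theta>1$ is fixed and $h\to0$. Solitons of equal frequency are compared through
the action $S_h=h^{-1}(E-\nu Q)$. Let $\varphi$ be the positive even decaying solution of
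$\varphi''+\varphi=\theta g(\varphi)$. Set $\beta=\pi/(2\sqrt{\theta-1})$ and
$$
\alpha=\lim_{s\to0^+}\left[\int_s^{\varphi(0)}\frac{du}{\sqrt{\theta\log(1+u^2)-u^2}}
-\int_s^1\frac{dy}{\sqrt{-\theta\log(1-y^2)-y^2}}\right].
$$

\begin{theorem}\label{main2}
Let $\theta>1$. Then $\alpha>0$, and for small $h$ there are solitons $u^\sigma\in\cK_\sigma$,
continuous in $h$, such that $u^\sigma_n=\varphi(h(n-\sigma/2))+O(h^2)$ and
\begin{equation}\label{expsmall}
S_h(u^1)-S_h(u^0)=8\theta h\,e^{-2\pi\beta/h}\left[\cos\frac{2\pi\alpha}{h}+o(1)\right]
\quad\mbox{as}\quad h\to0 .
\end{equation}
Consequently, for every large integer $m$ this barrier has a zero $h_m$ with
$4\alpha/h_m=2m+1+o(1)$, and every small zero obeys this law for some $m$.
\end{theorem}

\begin{remark}
A soliton of large power has a smooth core of width about $\ell$ between two sharp edges. The edges
lock to the lattice, so their distance is an integer, and its parity is the type of the soliton. The
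picture of a wide state as a pair of pinned fronts is familiar from homoclinic snaking \cite{BKLSW}.
Here the edges are unbounded orbits of a map with no small parameter. The main difficulty is to show
that an edge can lock in only one way.
\end{remark}

Section 2 proves this uniqueness by counting complex orbits. Section 3 describes the solitons of large
power, and Section 4 completes the proof of Theorem \ref{main1}. Section 5, which can be read
independently, proves Theorem \ref{main2}. Section 6 lists what remains open.

\section{Discrete map for the edge of a wide soliton}

Equation (\ref{stat}) defines a reversible area-preserving map $(u_{n-1},u_n)\mapsto(u_n,u_{n+1})$.
Along an orbit we write $p_n=\nabla u_n$ and
$$
I_n=p_np_{n-1}+\nu u_n^2-bG(u_n).
$$
By (\ref{stat}), the increment of $I_n$ is the error of a trapezoidal rule:
\begin{equation}\label{incr}
I_{n+1}-I_n=b\big[p_n(g(u_n)+g(u_{n+1}))-G(u_{n+1})+G(u_n)\big]
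=O\Big(|p_n|^3\max_{[u_n,u_{n+1}]}|g''|\Big).
\end{equation}

For the rest of this section, $\nu=0$. The origin is a saddle with multipliers $e^{\pm\lambda}$, where
$2\cosh\lambda=2+b$ and $\lambda>0$. Poincar\'e's parametrization of its unstable curve is a
meromorphic function $U$, real on $\R$, such that $u_n(t):=U(t+n)$ solves (\ref{stat}) and
\begin{equation}\label{Poinc}
U(t)=e^{\lambda t}Y(e^{2\lambda t})\quad\mbox{for}\quad\Re t\ll0,
\end{equation}
with $Y$ real analytic and $Y(0)=1$. Every positive solution that vanishes at $-\infty$ equals $u(t)$
for some real $t$. Let $\cS=\{|\Im t|<\pi/(2\lambda)\}$.

\begin{proposition}\label{asym}
The functions $u_n$ and $p_n$ are holomorphic in $\cS$ and have positive real parts. The limit
$\cE(t)=\lim_{n\to\infty}I_n(t)$ is holomorphic and $1$-periodic in $\cS$. Locally uniformly in $\cS$,
as $n\to\infty$,
\begin{equation}\label{growth}
p_n\sim\sqrt{2b\log n},\qquad u_n\sim np_n,\qquad p_n^2=\cE+2b\log u_n+O(1/n).
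\end{equation}
\end{proposition}

\begin{proof}
The function $g(u)=\frac12[(u-i)^{-1}+(u+i)^{-1}]$ maps the right half-plane into itself. By
(\ref{Poinc}) and induction, $\Re u_n$ and $\Re p_n$ are positive and increasing in $n$. Hence
$\Re u_n\ge cn$ and $|p_n|\le C\log n$ for large $n$, and (\ref{incr}) gives
$I_{n+1}-I_n=O(n^{-3}\log^3n)$. So $\cE$ exists, and it is periodic because $I_n(t+1)=I_{n+1}(t)$.
The identity $p_n^2=I_n+bG(u_n)+bp_ng(u_n)$ now yields the three relations in turn.
\end{proof}

\begin{lemma}\label{inj}
The function $\cE$ is not constant, and it is injective on
$$
\Omega=\{t\in\cS/\Z:\ \Im t>0,\ \ \Im\cE(t)>0,\ \ \Im p_n(t)>0\ \mbox{for all}\ n\in\Z\}.
$$
\end{lemma}

\begin{proof}
We show that $\cE$ maps $\Omega$ properly to the upper half-plane, with degree at most one.

\emph{Interior points.} The set $\Omega$ is open. Indeed, $\Im p_n>0$ follows from $\Im t>0$ for
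$n\ll0$ by (\ref{Poinc}), and from $\Im\cE>0$ for $n\gg0$ because $\Im p_n^2\to\Im\cE$. Both
statements are locally uniform.

Next, suppose that $t\in\cS$, $\Im t>0$ and $\Im p_n\ge0$ for all $n$. Then all $\Im u_n$ are positive.
We use
\begin{equation}\label{img}
\Im g(u)=\frac{1-|u|^2}{|1+u^2|^2}\,\Im u .
\end{equation}
If $n$ were the first index with $\Im p_n=0$, then (\ref{img}) would give $|u_n|>1$. Then
$|u_{n+1}|>|u_n|>1$ and $\Im p_{n+1}<0$, a contradiction. So $\Omega$ is relatively closed in
$\{t\in\cS/\Z:\Im t>0,\ \Im\cE>0\}$.

\emph{The upper boundary.} Write $U(x+i\pi/(2\lambda))=is(x)$. Then $s$ is real and
$$
s(x+1)-2s(x)+s(x-1)=\frac{b\,s(x)}{1-s(x)^2}.
$$
The sequence $s(x+n)$ is positive, increasing and convex while it is below $1$. So there is a first
point $x_*$ with $s(x_*)=1$. Differentiating the recurrence gives $s'(x)>s'(x-1)>0$ for $x<x_*+1$.
In particular $s>1$ on $(x_*,x_*+1)$. Therefore $x_*$ is the only point with $s(x)=1$ and $s(x-n)<1$
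for all $n\ge1$.

Let $x+i\pi/(2\lambda)$ be a limit point of $\Omega$. The sequence $s_n=s(x+n)$ is nondecreasing as
long as it has not taken the value $1$. If it never took this value, it would eventually exceed $1$
and be concave. Then $s_n=O(n)$ and $\sum s_n/(s_n^2-1)=\infty$, so its increments would become
negative. Hence the only possible limit point of $\Omega$ on the upper boundary is
$\tau=x_*+i\pi/(2\lambda)$.

\emph{Behavior near $\tau$.} Since $u_0(\tau)=i$, we have
$$
p_0(t)=\frac{b}{2is'(x_*)(t-\tau)}+O(1).
$$
Thus $p_0$ is a coordinate near $\tau$, and large $p_0$ with $|\arg p_0|\le\pi/3$ correspond to points
of $\cS$. We claim that
\begin{equation}\label{pole}
\cE=p_0^2+O(\log|p_0|)\quad\mbox{as $t\to\tau$ with $t\in\Omega$ or $|\arg p_0|\le\pi/3$}.
\end{equation}
In the first case, $u_n$ and $p_{n-1}$ lie in the first quadrant for all $n\ge1$. In the second case
they lie in the sector $|\arg z|\le2\pi/5$, which is preserved by addition and by $g$. In both cases
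there is a real-linear functional $\rho$ with $\rho(z)\asymp|z|$ on the sector. The numbers
$r_n=\rho(u_n)$, $n\ge1$, increase, and
$$
r_1\asymp|p_0|,\qquad r_{n+1}-r_n\asymp|p_n|,\qquad r_{n+1}\le Cr_n .
$$
Summing $p_n^2-p_{n-1}^2=b(u_{n+1}-u_{n-1})g(u_n)$ gives $|p_n|^2\le|p_0|^2+C\log r_n$. By (\ref{incr}),
$$
|\cE-I_1|\le C\int_{r_1}^\infty\frac{|p_0|^2+\log r}{r^3}\,dr\le C .
$$
Since $I_1=p_0^2+O(\log|p_0|)$, this proves (\ref{pole}). In particular, $\cE$ is not constant.

\emph{The degree.} The function $\cE$ is real on $\R$ and tends to infinity as $t\to\tau$ in $\Omega$.
With the first two steps, this shows that $\cE$ is proper from $\Omega$ to the upper half-plane. So it
takes all values there equally often. As $y\to+\infty$, the solutions of $\cE=iy$ in $\Omega$ tend to
$\tau$ and satisfy $p_0\sim\sqrt{iy}$. By (\ref{pole}) and Rouch\'e's theorem, the disk
$|p_0-\sqrt{iy}|<\sqrt y/10$ contains exactly one solution, counted with multiplicity. So the degree is
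at most one.
\end{proof}

We call $t_*\in\R$ a \emph{minimal edge} if $\cE(t_*)=0$ and the orbit $u=u(t_*)$ satisfies
$$
\cD(z):=\sum_n\Big[(\nabla z_n)^2+b\big(G(u_n+z_n)-G(u_n)-2g(u_n)z_n\big)\Big]\ge0
$$
for every finitely supported $z$ such that $u+z$ is strictly increasing. By (\ref{stat}), $\cD(z)$ is
the change of energy caused by $z$.

\begin{lemma}\label{edge}
There is at most one minimal edge $t_*$ modulo $1$. For it, the sequence $\xi_n=U'(t_*+n)$ is
positive, and $n\nabla\xi_n/\xi_n\to1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: $\xi$ is positive and increasing.} The operator $\cL=-\Delta+bg'(u)$ is nonnegative on
$\ell^2$, $\cL\xi=0$, and $\xi_n>0$ for $n\ll0$. Suppose that $k$ is the first index with $\xi_k\le0$,
and put $z=\xi\,1_{n<k}$. Then $\langle z,\cL z\rangle=\xi_{k-1}\xi_k\le0$, which forces $\cL z=0$.
But $(\cL z)_k=-\xi_{k-1}\ne0$. So $\xi>0$. The sequence $\xi$ is convex where $u_n\le1$ and strictly
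concave afterwards. As it stays positive, $\nabla\xi>0$.

\emph{Step 2: every $t$ near $t_*$ with $\Im t>0$ and $\Im\cE(t)>0$ lies in $\Omega$.} By (\ref{img})
and (\ref{growth}), $v_n=\Im u_n(t)$ solves $\Delta v=qv$, where $-1/(4n^2)<q_n<0$ for $n\ge n_0$. Here
$n_0$ is independent of $t$ near $t_*$. By Step 1 and (\ref{Poinc}), $\Im p_n>0$ for $n\le n_0$ if $t$
is close enough to $t_*$. In particular $v_{n_0}>0$. Also
$\Im p_n\sim\Im\cE/(2\sqrt{2b\log n})$, so $v_n>0$ for large $n$.

The sequence $y_n=\sqrt n$ satisfies $\Delta y\le-y/(4n^2)<qy$. Hence $v/y$ has no negative minimum in
$n>n_0$, and a zero minimum would force $v\equiv0$. So $v_n>0$ for $n\ge n_0$. It follows that
$\Im p_n$ decreases for $n\ge n_0$. Being eventually positive, it is always positive.

\emph{Step 3: the order $r$ of the zero of $\cE$ at $t_*$ is odd, and $\cE^{(r)}(t_*)>0$.} Write
$u^{(j)}_n=U^{(j)}(t_*+n)$, and let $\epsilon>0$ be arbitrarily small. We differentiate the last
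relation in (\ref{growth}), using Cauchy's estimates for the remainder. By induction on $1\le j\le r$,
$$
2p_n\nabla u_n^{(j)}=\cE^{(j)}(t_*)+2b\,u_n^{(j)}/u_n+O(n^{\epsilon-1}),
$$
and, since $1/(p_nu_n)=o(1/n)$, Gronwall's inequality gives
\begin{equation}\label{jets}
\begin{array}{lll}
u^{(j)}_n=O(n^\epsilon),&\nabla u_n^{(j)}=O(n^{\epsilon-1})&\mbox{for }1\le j<r,\\[1mm]
u_n^{(r)}\sim n\,\cE^{(r)}(t_*)/(2p_n),\quad&\nabla u_n^{(r)}\sim\cE^{(r)}(t_*)/(2p_n).&
\end{array}
\end{equation}
If $r=1$, the claim follows from $\xi>0$.

Let $r\ge2$, and put $z(s)=\sum_{j=1}^{r-1}s^ju^{(j)}/j!$. Let $\chi$ be a smooth cutoff equal to $1$
near $0$. For small $|s|$, uniformly in $N\ge1$, the sequences $u_n+\chi(n/N)z_n(s)$ are strictly
increasing. Letting $N\to\infty$ and using (\ref{jets}), we get $\cD(z(s))\ge0$. On the other hand,
$$
\frac{d}{ds}\cD(z(s))=2\sum_n\big[-\Delta(u+z)+bg(u+z)\big]_n\,\partial_sz_n
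=\frac{2w}{r!}s^r+O(s^{r+1}),
$$
where $w=-\sum_n\xi_n(\cL u^{(r)})_n$. Indeed, the bracket vanishes to order $r$ at $s=0$. Its
$s$-derivatives of orders $r$ and $r+1$ contain only $g^{(k)}$ with $k\ge2$, so they are
$O(n^{\epsilon-3})$. Summation by parts gives
$$
\xi_n\xi_{n+1}\nabla(u^{(r)}/\xi)_n=w+O(n^{\epsilon-2}).
$$
By (\ref{jets}), $u^{(r)}_n/\xi_n$ tends to infinity with the sign of $\cE^{(r)}(t_*)$. As $\xi$ is
increasing, this requires $w\,\cE^{(r)}(t_*)>0$. Now $\cD(z(s))\ge0$ forces $r$ to be odd and $w>0$.

\emph{Step 4.} By Step 3, for small $y>0$ the equation $\cE(t)=iy$ has $(r+1)/2$ solutions near $t_*$
with $\Im t>0$. They lie in $\Omega$ by Step 2. Lemma \ref{inj} shows that $r=1$ and that there is no
second minimal edge. The last assertion is (\ref{jets}) with $r=1$.
\end{proof}

\section{Solitons of large power}

We first record the variational setting. The argument with invariant cones is due to
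Herrmann \cite{H}.

\begin{proposition}\label{exist}
For every $P>0$, ground states exist and $e_0(P)$, $e_1(P)$ are attained. Up to a constant phase, each
of these minimizers is positive and unimodal, and solves (\ref{stat}) with some $\nu\in(0,b)$. For a
positive ground state and any $m\in\Z$, the sequence $u_n-u_{m-n}$ either vanishes identically or has
one strict sign on $n<m/2$.
\end{proposition}

\begin{proof}
Rearranging a nonnegative sequence in the order $u_0\ge u_1\ge u_{-1}\ge u_2\ge\dots$ does not decrease
$\sum u_nu_{n+1}$ \cite[Theorem 371]{HLP}. So in all three problems we may minimize over nonnegative
unimodal sequences with maximum at $0$. These obey $u_n^2\le P/(1+|n|)$, and on them
$$
F(u):=E(u)-bQ(u)=\sum(\nabla u_n)^2-b\sum(u_n^2-G(u_n))
$$
is weakly lower semicontinuous. Wide trial sequences show that $\inf F<0$. Since $F(su)\le s^2F(u)$ for
$s\ge1$, a weak limit of a minimizing sequence has full power and is a minimizer.

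For a minimizer in $\cK_\sigma$, choose $\nu$ so that $z=\Delta u+\nu u-bg(u)$ is orthogonal to $u$.
For small $s>0$, both $\frac12u+s\Delta u$ and $\frac12u+s(\nu u-bg(u))$ lie in $\cK_\sigma$. Hence so
does $u+sz$, and minimality gives $z=0$. If $u$ is a ground state, so is $|u|$, which therefore solves
(\ref{stat}). Nonzero nonnegative solutions are positive, and $E(u)=E(|u|)$ then makes the phase
constant. In all cases
\begin{equation}\label{nu}
\nu P=\sum(\nabla u_n)^2+b\sum u_ng(u_n)\le E(u)<bP .
\end{equation}

Let $u$ be a positive ground state, $d_n=u_n-u_{m-n}$ and $k+1<m/2$. Reversing the order of the values
of $u$ on $[k+1,m-k-1]$ preserves $Q$ and changes $E$ by $2d_kd_{k+1}$. So $d_kd_{k+1}\ge0$. If
equality holds, the new sequence is a ground state with the same tails. It then solves the same
recurrence and equals $u$, which gives $d\equiv0$. This proves the last assertion.

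Finally, $u_n\sim c_\pm e^{-\gamma|n|}$ as $n\to\pm\infty$, with $c_\pm,\gamma>0$. Taking $m=2n+1$, we
see that $u_n-u_{n+1}$ has the sign of $c_--c_+e^{-\gamma(2n+1)}$ whenever the latter is nonzero. So
$u$ is unimodal.
\end{proof}

From now on, a \emph{minimizer} is a positive minimizer of any of the three problems, with its maximum
at $n=0$. All limits are taken as $P\to\infty$ and are uniform over minimizers. Define $L$, $A_0$,
$\kappa$ and $H$ by
$$
P=\frac{b}{\pi^2}L^3\log L,\qquad A_0^2=\frac{2P}{L},\qquad\kappa=\frac{6b\log L}{L},\qquad H=I_0 .
$$

\begin{lemma}\label{shape}
Let $f$ be the piecewise linear function with $f(n/L)=u_n/A_0$. Then
$f\to\cos(\pi y)1_{|y|<1/2}$ in $H^1(\R)$, and $\nu\sim\pi^2/L^2$. Moreover, for all $n$,
\begin{equation}\label{flank}
u_{n\pm1}\le(2+b)u_n,\qquad p_n^2\le C\log(2+u_n),\qquad|I_n-H|\le C\,\frac{\log(2+u_n)}{(1+u_n)^2}.
\end{equation}
\end{lemma}

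\begin{proof}
A sampled cosine is an admissible trial sequence, so
$$
\frac{E(u)}{bL\log L}=\frac{2}{\pi^2}\int f'^2+\frac{1}{L\log L}\sum G(u_n)\le3+o(1).
$$
Fix $s>0$. For large $P$, at most $2L$ sites have $u_n>sA_0$. The other sites carry power at most
$Cs^2P$, since $u^2/G(u)$ increases. By unimodality, a subsequence of $f$ converges in $L^2$ and weakly
in $H^1$. The limit has squared norm $1/2$ and is positive on an interval, say of length $a$.

The two terms above have lower limits at least $a^{-2}$ and $2a$. Since $a^{-2}+2a\ge3$, with equality
only at $a=1$, the limit is the stated cosine and both terms converge. This gives convergence in $H^1$.
It also shows that the sites with $u_n\le sA_0$ contribute at most $(Cs+o(1))L\log L$ to $\sum G(u_n)$.
As $ug(u)\le\min\{1,G(u)\}$, we obtain $\nu P\sim bL\log L$ from (\ref{nu}).

The first bound in (\ref{flank}) follows from (\ref{stat}). For $n<0$ it implies
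$$
p_n^2-p_{n-1}^2\le b(u_{n+1}-u_{n-1})g(u_n)\le C\log\frac{1+u_{n+1}}{1+u_{n-1}},
$$
and summation gives the second bound. By (\ref{incr}), $|I_{n+1}-I_n|$ is then at most
$C\int_{u_n}^{u_{n+1}}(1+u)^{-3}\log(2+u)\,du$, which gives the third. The right half of $u$ is treated
by reflection.
\end{proof}

The next lemma estimates the cost of making the core one site longer or shorter.

\begin{lemma}\label{stretch}
For each minimizer $u$ there is $\tilde w$ with $Q(\tilde w)=P$ and
$$
E(\tilde w)\le E(u)-(1+o(1))|H|+\tfrac12\kappa+o(\kappa).
$$
If $u\in\cK_\sigma$, a translate of $\tilde w$ lies in $\cK_{1-\sigma}$. Consequently, $H=O(\kappa)$
for all minimizers.
\end{lemma}

\begin{proof}
Choose $\delta=\pm1$ with $\delta H=|H|$. Let $\chi$ be smooth and nondecreasing from $0$ to $1$, with
$\chi(y)+\chi(-y)=1$ and ${\rm supp}\,\chi'\subset(-\frac12,\frac12)$. Put
$$
\chi_n=\chi\Big(\frac{n-(\sigma+\delta)/2}{L}\Big),\qquad d_n=u_{n-\delta}-u_n,\qquad
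w_n=u_n+\chi_nd_n,
$$
taking $\sigma=0$ in the problem without symmetry. If $u\in\cK_\sigma$, then $w$ is symmetric about
$(\sigma+\delta)/2$. It is also unimodal, because $w_n$ lies between $u_n$ and $u_{n-\delta}$.

Let $S=E-\nu Q$. Both $u$ and $u+d$ solve (\ref{stat}), so summation by parts gives
$$
S(w)-S(u)=\sum d_nd_{n+1}(\nabla\chi_n)^2+b\sum r_n(\chi_n),
$$
$$
r_n(x)=G(u_n+xd_n)-G(u_n)-2g(u_n)xd_n-x^2d_n\big(g(u_n+d_n)-g(u_n)\big).
$$
We have $r_n(0)=0$, and $br_n(1)=I_n-I_{n-\delta}$ by (\ref{incr}). On the $O(L)$ sites where $\chi_n$
varies, $u_n\asymp A_0$ and $d_n=O(A_0/L)$, so $r_n(x)=O(L^{-3})$ for $0\le x\le1$. Hence
$b\sum r_n(\chi_n)=-\delta H+O(L^{-2})$. By Lemma \ref{shape},
\begin{equation}\label{dS}
S(w)-S(u)=-|H|+\frac\kappa3\int\sin^2(\pi y)\chi'^2\,dy+o(\kappa).
\end{equation}
Similarly, $m:=Q(w)-P=\sum u_n^2(\chi_{n+\delta}-\chi_n)-\sum\chi_n(1-\chi_n)d_n^2$ satisfies
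\begin{equation}\label{dm}
\frac mP=\frac{2\delta}{L}\Big(\int\cos^2(\pi y)\chi'\,dy+o(1)\Big).
\end{equation}

Let $\tilde w=(P/Q(w))^{1/2}w$ and $\Phi(u)=G(u)-ug(u)$. The function $s\mapsto E(\sqrt s\,w)$ is
concave, with derivative $E(w)-b\sum\Phi(w_n)$ at $s=1$. Also $S(u)=b\sum\Phi(u_n)$ by (\ref{nu}).
Therefore
$$
E(\tilde w)-E(u)\le\Big(1-\frac m{Q(w)}\Big)\big(S(w)-S(u)\big)
+\frac{bm}{Q(w)}\sum\big(\Phi(w_n)-\Phi(u_n)\big).
$$
Replacing $\chi_n$ by $1_{n>0}$ changes the last sum by $O(1)$ and makes it telescope. So this sum
equals $(2\delta+o(1))\log L$. With (\ref{dS}) and (\ref{dm}), the right side becomes
$$
-(1+o(1))|H|+\frac\kappa3\int\sin^2(\pi y)\chi'^2\,dy+\frac{2\kappa}3\int\cos^2(\pi y)\chi'\,dy
+o(\kappa).
$$
As $\chi'\to1$ in $L^2(-\frac12,\frac12)$, both integrals tend to $\frac12$. A diagonal choice of
$\chi$ proves the estimate.

For a ground state it gives $|H|\le\frac12\kappa+o(\kappa)$. For minimizers in $\cK_0$ and $\cK_1$,
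with values $H_0$ and $H_1$ of $H$, adding the two estimates gives
\begin{equation}\label{sumH}
|H_0|+|H_1|\le\kappa+o(\kappa).
\end{equation}
This proves the last assertion.
\end{proof}

\begin{lemma}\label{lock}
A minimal edge $t_*$ exists. To each minimizer one can assign integers $a<0<a'$ such that, for every
fixed $j$,
$$
u_{a+j}\to U(t_*+j),\qquad u_{a'-j}\to U(t_*+j).
$$
For $u\in\cK_\sigma$ one has $a+a'=\sigma$.
\end{lemma}

\begin{proof}
Take minimizers with $P\to\infty$, and move the first site with $u_n>1$ to the origin. By
(\ref{flank}), a subsequence converges pointwise to a nondecreasing positive solution of (\ref{stat})
with $\nu=0$. Its limit at $-\infty$ is a zero of $g$, so the solution is $u(t)$ for some real $t$.
Since $H\to0$, (\ref{flank}) gives $\cE(t)=0$.

Let $z$ be finitely supported, with $u(t)+z$ strictly increasing. Add $z$ at the left edge of the
minimizer. In $\cK_\sigma$, also add its mirror image at the right edge, so that the result lies in
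$\cK_\sigma$ for large $P$. The energy changes by $\cD(z)+o(1)$ per edge. The power changes by $O(1)$,
and restoring it by scaling costs $O(E/P)=o(1)$. Hence $\cD(z)\ge0$, and $t$ is a minimal edge.

By Lemma \ref{edge}, all subsequential limits agree up to a shift. The same holds at the right edge.
Let $a$ and $a'$ be the first and last sites where $u_n$ exceeds a fixed number in
$(U(t_*-1),U(t_*))$.
\end{proof}

We call the integer $N=a'-a$ the \emph{width} of the minimizer. In $\cK_\sigma$ it has the parity of
$\sigma$.

\begin{lemma}\label{width}
There are smooth functions $\ell(P)$ and $\nu_*(P)$, with $\ell$ increasing and $\ell\sim L$, such that
every minimizer satisfies
\begin{equation}\label{quant}
N=\ell-\frac H\kappa+o(1),\qquad\log\frac{\nu}{\nu_*}=-\frac{2(N-\ell)+o(1)}{L}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the continuous problem.} For small $|H|$ and small $\nu>0$, let
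$W(u)=H+bG(u)-\nu u^2$. Let $A$ be its largest zero and $K=\nu A^2$, so that
$K=H+bG(A)\sim2b\log A$. Define
$$
\Lambda=2\int_1^A\frac{du}{\sqrt W}=\frac{2AJ_0}{\sqrt K},\qquad
\Pi=2\int_1^A\frac{u^2du}{\sqrt W}=\frac{2A^3J_2}{\sqrt K},
$$
where
$$
J_k=\int_{1/A}^1\frac{s^k\,ds}{\sqrt Z},\qquad Z=1-s^2-\frac bK\big(G(A)-G(As)\big).
$$
We regard $A$ and $K$ as independent variables. We have $Z\ge c(1-s)$ for $s\ge A^{-1/2}$ and
$Z\ge c/K$ for $1/A\le s\le A^{-1/2}$. Also $|A\partial_AZ|+|K\partial_KZ|\le C|\log s|/K$. Hence, as
$A\to\infty$, $J_0\to\pi/2$, $J_2\to\pi/4$, and their derivatives in $\log A$ and $\log K$ tend to zero.

With $X=d\log A$ and $X'=d\log K$, we obtain, up to errors $o(|X|+|X'|)$,
$$
d\log\Lambda=X-\tfrac12X',\quad d\log\Pi=3X-\tfrac12X',\quad\frac{dH}K=X',\quad d\log\nu=X'-2X .
$$
So $(\Pi,H)$ can serve as coordinates, and with the same errors
\begin{equation}\label{diff}
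d\log\Lambda=\frac13\Big(d\log\Pi-\frac{dH}K\Big),\qquad d\log\nu=-2\,d\log\Lambda .
\end{equation}
Let $\Lambda_*(P)$ and $\nu_*(P)$ be the values at $(\Pi,H)=(P,0)$. Then $\Lambda_*$ is increasing and
$\Lambda_*\sim L$. For the parameters $(\nu,H)$ of a minimizer, we have $A\sim A_0$, $\Lambda\sim L$
and $3K/L\sim\kappa$. We shall find a constant $c_*$ such that
\begin{equation}\label{match}
N=\Lambda+2c_*+o(1),\qquad P=\Pi+o(A^2).
\end{equation}
Then $\log(\Pi/P)=o(1/L)$ and $H/K=O(1/L)$. So (\ref{diff}) gives (\ref{quant}) with
$\ell=\Lambda_*+2c_*$.

\emph{Step 2: the flanks.} Let $\phi$ be the even solution of $\phi''=bg(\phi)-\nu\phi$ with
$\phi(0)=A$. Then $\phi'^2=W(\phi)$ and $\phi(\pm\Lambda/2)=1$. For $2\le u\le\frac45A$ we have
$$
W\asymp\log u,\qquad u|W'|+u^2|W''|\le C\log u .
$$
Let $R$ be a large constant, $n<0$ and $R\le u_n\le\frac34A$. By (\ref{stat}) and (\ref{flank}),
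\begin{equation}\label{mid}
p_n^2=W(u_n)+\tfrac12p_nW'(u_n)+I_n-H
=W\big(u_n+\tfrac12p_n\big)\Big(1+O\Big(\frac{\log u_n}{u_n^2}\Big)\Big).
\end{equation}
Define $x_n\in(-\Lambda/2,0)$ by $\phi(x_n)=u_n$. The midpoint rule gives
\begin{equation}\label{step}
x_{n+1}-x_n=\int_{u_n}^{u_{n+1}}\frac{du}{\sqrt W}=1+O\Big(\frac{\log u_n}{u_n^2}\Big).
\end{equation}
Since $p_n\ge c$, these errors sum to $O(R^{-1}\log R)$. The same estimate for the orbit $u(t_*)$ shows
that
$$
c_*=\lim_{j\to\infty}\Big(j-\int_1^{U(t_*+j)}\frac{du}{\sqrt{bG(u)}}\Big)
$$
exists. Apply Lemma \ref{lock} at a large fixed $j$, and then sum (\ref{step}). This gives
$$
x_n=n-n_-+o(1),\qquad n_-=a+c_*+\Lambda/2,
$$
uniformly for $n<0$ with $\log L\le u_n\le\frac34A$. In the same way, $u_n=\phi(n-n_++o(1))$ on the
right flank, where $n_+=a'-c_*-\Lambda/2$.

\emph{Step 3: the core.} Let $k$ be the first site with $u_k\ge A/2$, and put
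$\phi_n=\phi(x_k+n-k)$. Then $u_k=\phi_k$, and $u_{k+1}-\phi_{k+1}=O(A/L^3)$ by (\ref{step}). While
$\phi_n\ge A/4$, this sequence solves (\ref{stat}) with residual $O(A/L^4)$. The derivative of
$bg(u)-\nu u$ is $O(L^{-2})$ for $u\ge A/5$. Gronwall's inequality over $O(L)$ steps gives
$u_n-\phi_n=O(A/L^2)$ until $\phi_n$ has come down to $A/2$ again.

At that point $|\phi'|\asymp A/L$, so $n_+=n_-+o(1)$. This is the first relation in (\ref{match}). We
have also shown that $u_n=\phi(n-n_-)+o(A/L)$ wherever $u_n\ge\log L$. The other sites carry power
$O(\log^3L)$, since $u_n$ decays geometrically below the level $1$ and $|p_n|\ge c$ between the levels
$1$ and $\log L$. As $(\phi^2)''=O(\log L)$, the midpoint rule gives $P=\Pi+o(A^2)$.
\end{proof}

\section{Properties of the barrier and of the ground states}

\begin{lemma}\label{sym}
For large $P$, every positive ground state satisfies $u_{a+j}=u_{a'-j}$ for all $j$.
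\end{lemma}

\begin{proof}
Suppose that $d_j=u_{a+j}-u_{a'-j}$ is not identically zero along a sequence $P\to\infty$. By
Proposition \ref{exist}, we may multiply $d$ by a constant so that $d_0=1$ and $d_j>0$ for $j<N/2$.
We have $d_{N-j}=-d_j$ and
$$
\Delta d_j=(q_j-\nu)d_j,\qquad q_j=\frac{b(1-u_{a+j}u_{a'-j})}{(1+u_{a+j}^2)(1+u_{a'-j}^2)} .
$$
For fixed $j$ and large $P$, positivity gives $d_{j\pm1}\le(2+b)d_j$. To the left of a fixed site, $d$
is convex and hence increasing. So every pointwise limit of $d$ solves $\cL d=0$ and is bounded at
$-\infty$. Thus $d\to\xi/\xi_0$. By Lemma \ref{edge}, for any large fixed $j_0$ and all large $P$,
$$
\nabla d_{j_0}/d_{j_0}>7/(8j_0).
$$

On the flanks $|p_n|\asymp\sqrt{\log u_n}$ by (\ref{mid}), and in the core $u_n\ge A/2\gg N$. So for
large $j_0$ we have $q_j\ge-b/(u_{a+j}u_{a'-j})\ge-1/(8j^2)$ on $j_0\le j\le N/2+1$. Let
$y(x)=\sin^{3/4}(kx)$ with $k=3\pi/(2L)$. On the same range $kj\le4\pi/5$, and
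$$
\frac{\Delta y_j}{y_j}=-\frac{9k^2}{16}-\frac{3k^2}{16\sin^2(kj)}+O(j^{-4})
\le-\nu-\frac1{8j^2}\le q_j-\nu .
$$
Also $\nabla y_{j_0}/y_{j_0}\le3/(4j_0)$. Hence $y_j\nabla d_j-d_j\nabla y_j$ is positive at $j_0$ and
does not decrease while $d_j>0$. So $d_j/y_j$ increases on the whole range, which contradicts
$d_{N-j}=-d_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take any minimizers in $\cK_0$ and $\cK_1$, with parameters $H_\sigma$, $N_\sigma$, $\nu_\sigma$, and
put $D={\rm dist}(\ell,2\Z)$. Since $N_0$ is even and $N_1$ is odd, (\ref{quant}) gives
\begin{equation}\label{lowH}
|H_0|\ge\kappa(D-o(1)),\qquad|H_1|\ge\kappa(1-D-o(1)).
\end{equation}
Lemma \ref{stretch} gives
$$
|H_0|-\tfrac12\kappa-o(\kappa)\le e_0-e_1\le\tfrac12\kappa-|H_1|+o(\kappa).
$$
Together with $\ell\sim L$, these bounds prove (\ref{triangle}).

So the barrier changes sign in each window $|\ell-m-\frac12|\le\frac14$ with $m$ large, and each large
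zero has $\ell=m+\frac12+o(1)$ for some $m$. In such a window, (\ref{sumH}) and (\ref{lowH}) give
$|N_\sigma-\ell|\le\frac34+o(1)$. Hence $N_\sigma$ is the element of $\{m,m+1\}$ with parity $\sigma$.
By (\ref{quant}), $\nu_0-\nu_1$ has one strict sign throughout the window.

The function $e_\sigma$ is the minimum of the concave functions $P\mapsto E(\sqrt P\,v)$ over
$v\in\cK_\sigma$ with $Q(v)=1$. It is therefore concave, and by (\ref{nu}) its derivative equals
$\nu_\sigma$ almost everywhere. Thus $e_0-e_1$ is strictly monotone in the window, which proves (i).

Assertion (ii) follows from Proposition \ref{exist} and Lemma \ref{sym}. It shows that the ground state
energy is $\min\{e_0,e_1\}$. Then (iii) follows from (i) and (\ref{triangle}).
\end{proof}

\section{Discrete map for small lattice spacing}

In this section $f(u)=\theta g(u)-u$ and $\mu=\sqrt{\theta-1}$. We write
$\nabla_hv(x)=(v(x+h)-v(x))/h$, and $\Delta_h$ is the centered second difference quotient. The profile
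equation becomes $\Delta_hU=f(U)$. The position of the singularities of $\varphi$ was studied in
\cite{AKLP}. We include a short proof of the facts that we need.

\begin{proposition}\label{sing}
We have $\alpha>0$. The function $\varphi$ continues holomorphically to the closed strip
$|\Im x|\le\beta$ without the four points $\pm\alpha\pm i\beta$, and it omits the values $\pm i$ there.
Let $x_0=-\alpha+i\beta$, $z=x-x_0$ and $l=\log(1/|z|)$. As $z\to0$ within the strip,
\begin{equation}\label{local}
\varphi'^2\sim-\theta l,\qquad\varphi-i\sim z\varphi',\qquad
|\varphi^{(k)}|\le C|z|^{1-k}l^{-1/2}\quad(2\le k\le5).
\end{equation}
\end{proposition}

\begin{proof}
Let $W(u)=\theta G(u)-u^2$, and let $x(u)$ be the inverse of $\varphi$ on $(-\infty,0)$. In the open
first quadrant,
$$
W(u)/u^2=\theta\int_0^1\frac{ds}{1+su^2}-1
$$
has negative imaginary part. So $x(u)$ continues to this quadrant, and
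$dx/d\log u=(W/u^2)^{-1/2}$ has positive real and imaginary parts. Since $\log u$ ranges over a convex
set, $x(u)$ is injective. Also $\Re x$ decreases as $\arg u$ increases, and $x\to\infty$ as
$u\to0$ or $u\to\infty$.

The intervals $(0,\varphi(0))$ and $(\varphi(0),\infty)$ are mapped to the negative real axis and the
positive imaginary axis. The interval $(0,i)$ is mapped to the horizontal ray that ends at $x(i)=x_0$.
Along the image of $(i,i\infty)$, both $\Re x$ and $\Im x$ increase strictly, while $\Re x\le0$. Hence
$\alpha>0$, and the image contains the half-strip $\{\Re x<0,\ 0<\Im x<\beta\}$. On its closure, the
inverse function $\varphi$ is finite and equals $i$ only at $x_0$. The differential equation and the
symmetries of $\varphi$ give the continuation.

Near $u=i$ we have $W=\theta\log(u-i)+O(1)$, so $z=\int_i^uW^{-1/2}\sim(u-i)W(u)^{-1/2}$. This gives
the first two relations in (\ref{local}). The third follows by differentiating $\varphi''=f(\varphi)$.
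\end{proof}

We next parametrize the unstable curve, as in \cite{FS}. Choose $\mu_h>0$ so that
$\omega_k=4h^{-2}\sinh^2(k\mu_hh/2)$ satisfies $\omega_1=\mu^2$. We seek $U(x)=Y_h(e^{\mu_hx})$, where
$Y_h(\zeta)=\sum_{k\ge1}c_k\zeta^k$ and $c_1$ is the same as for $\varphi=Y_0(e^{\mu x})$. The equation
says that $(\omega_k-\mu^2)c_k$ is the $k$-th coefficient of $f(Y_h)-\mu^2Y_h$. Uniformly in $k\ge2$,
$$
(\omega_k-\mu^2)^{-1}=\mu^{-2}(k^2-1)^{-1}+O(h^2).
$$
So the contraction principle for absolutely convergent series on a small disk gives
$U-\varphi=O(h^2)$ for $\Re x\ll0$ and $|\Im x|\le\beta+1$. We continue $U$ by the recurrence. By
Gronwall's inequality and Cauchy's estimates, $U-\varphi$ and its derivatives are $O(h^2)$ on each
compact subset of the closed strip whose leftward horizontal rays avoid the singularities.

Symmetric solitons are intersections of this curve with the two symmetry lines of the map, as in
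\cite{QX,PS}. Since $\varphi''(0)\ne0$, we can shift $x$ by a real amount $O(h^2)$ so that
$U(h)=U(-h)$. There is also $x_1=O(h^2)$ with $U(x_1+h/2)=U(x_1-h/2)$. By reversibility,
$$
u^0_n=U(nh),\qquad u^1_n=U\big(x_1+(n-\tfrac12)h\big)
$$
are symmetric. They lie in $\cK_0$ and $\cK_1$, because $U'>0$ for $x<-Ch^2$ and $U''<0$ near $0$.
These are the solitons of Theorem \ref{main2}.

Let $M$ be large and $\varepsilon=e^{-2\pi M}$. Below, constants do not depend on $M$, the spacing $h$
is small depending on $M$, and $o(1)$ refers to $h\to0$ at fixed $M$. Put $v=U-\varphi$ and
$$
J(x)=\varphi'(x)\nabla_hv(x)-v(x)\nabla_h\varphi'(x).
$$

\begin{lemma}\label{pass}
On the rectangle $|\Re x|\le\alpha/2$, $|\Im x|\le\beta-Mh$, the function $U$ is holomorphic and
$|v|+|\nabla_hv|\le C\varepsilon$. On its upper side,
\begin{equation}\label{Jtop}
J(x)=i\pi\theta\,e^{-2\pi i(x-x_0)/h}+O(\varepsilon^2)+o(1).
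\end{equation}
\end{lemma}

\begin{proof}
Let $R=\Delta_h\varphi-\varphi''$ and $\mathcal N=f(\varphi+v)-f(\varphi)-f'(\varphi)v$. Then
\begin{equation}\label{Jeq}
J(x)-J(x-h)=h\big(-\varphi'R+\varphi'\mathcal N-vR'\big),\qquad
\nabla_h\frac v{\varphi'}=\frac{J(x)}{\varphi'(x)\varphi'(x+h)} .
\end{equation}
Fix a small $r>0$. We follow a horizontal line of step $h$ through the box $|\Re z|\le r$,
$-r\le\Im z\le-Mh$. At its entry, $v$ and $J$ are $O(h^2)$. In the box, (\ref{local}) gives
$$
|R|+|zR'|\le\frac{Ch^2}{|z|^3l^{1/2}},\qquad
|\mathcal N|\le\frac{C|v|^2}{|z|^3l^{3/2}}\quad\mbox{if}\quad|v|\le\tfrac12|\varphi-i| .
$$

First we compute the sum $T$ of $-h\varphi'R$ over the whole line in the box. We have
$R(x)=\int_{-1}^1(1-|s|)(\varphi''(x+sh)-\varphi''(x))\,ds$ and $\varphi''\sim\theta/(2z\varphi')$. So
for $z=h\zeta$ with $\zeta$ bounded,
$$
-h\varphi'R\to\frac\theta2\Big[\frac1\zeta-\int_{-1}^1\frac{1-|s|}{\zeta+s}\,ds\Big].
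$$
The terms are dominated by $C|\zeta|^{-3}$. Hence, uniformly over the lines,
\begin{equation}\label{T}
T=\frac\theta2(\pi\cot\pi\zeta-i\pi)+o(1)=\frac{i\pi\theta q}{1-q}+o(1),\qquad
q=e^{-2\pi i\zeta},\quad|q|\le\varepsilon .
\end{equation}

Next we prove by induction along the line that
\begin{equation}\label{boot}
|v|\le\big(h+\eta(\Re z)_+\big)\,l^{-1/2},\qquad\eta=C_1\varepsilon,
\end{equation}
for a suitable constant $C_1$. Where (\ref{boot}) holds,
$$
|\varphi'\mathcal N|+|vR'|\le\frac{Ch^2}{|z|^3l}+\frac{C\eta^2}{|z|l^2}1_{\Re z>0}.
$$
Multiplied by $h$ and summed over the line, this bound gives $O(\eta^2)+O(1/\log(1/h))$. So if
(\ref{boot}) holds up to a given point, then (\ref{Jeq}) and (\ref{T}) give at that point
$$
|J|\le Ch^2|z|^{-2}+C\big(\varepsilon+\eta^2+o(1)\big)1_{\Re z>0}.
$$
We insert this in the second equation of (\ref{Jeq}) and sum, using $|\varphi'|^2\asymp l$ and
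$|z|\ge Mh$. At the next point we get
$$
|v|\le C\Big(\frac hM+\big(\varepsilon+\eta^2+o(1)\big)(\Re z)_+\Big)l^{-1/2}.
$$
This closes the induction if we choose $C_1$ large, then $M$ large, then $h$ small.

At the exit from the box, $|v|+|\nabla_hv|\le C\varepsilon$ and $J=T+O(\varepsilon^2)+o(1)$. From there
to $\Re x=\alpha/2$, the function $\varphi$ stays away from $\pm i$. Gronwall's inequality preserves the
bound on $v$ and $\nabla_hv$, and by (\ref{Jeq}) the value of $J$ changes by $O(\varepsilon^2+h^2)$.
On lines between the box and the real axis, $v$ and $\nabla_hv$ are $O(h^2)$. The lower half of the
rectangle is handled by conjugation.
\end{proof}

We now pass from the upper side to the real axis by periodicity. This step follows the method of
Lazutkin and Gelfreich for exponentially small splitting \cite{G}; see \cite{BGM} for recent work on
generalized standard maps. Put $D(x)=U(x)-U(-x)$ and $\rho=e^{-2\pi\beta/h}$.

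\begin{lemma}\label{split}
Uniformly for real $x\in[-2,0]$, we have $|D|+|\nabla_hD|\le C\rho$ and
$$
\varphi'\nabla_hD-\varphi''D=4\pi\theta\rho\Big[\cos\frac{2\pi\alpha}h\,\sin\frac{2\pi x}h+o(1)\Big].
$$
\end{lemma}

\begin{proof}
We work in $|\Re x|\le2h$, $|\Im x|\le\beta-Mh$. Both $U(x)$ and $U(-x)$ solve the recurrence, so
$\Delta_hD=(f'(\varphi)+O(\varepsilon))D$. Let $\Psi$ be a real analytic fundamental matrix of
$y''=f'(\varphi)y$, chosen so that the first component of $c=\Psi^{-1}(D,\nabla_hD)^T$ is
$c_1=\varphi'\nabla_hD-\varphi''D$. Then
$$
c(x+h)=(1+hB(x))c(x),\qquad c=O(\varepsilon),\qquad c(0)=0,
$$
with a holomorphic matrix $B=O(\varepsilon)$.

Let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. The function
$$
\tilde c(x)=\big(1+h\chi(\Re x/h)B(x-h)\big)^{-1}c(x),\qquad0\le\Re x\le h,
$$
is smooth on the cylinder $\{|\Im x|\le\beta-Mh\}/h\Z$. It satisfies $\bar\partial\tilde c=\Gamma\tilde c$
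with $\Gamma=O(\varepsilon)$. The Cauchy transform $\mathcal T$ on this cylinder has kernel
$h^{-1}\cot(\pi(x-x')/h)$, so its norm on $L^\infty$ is bounded uniformly in $h$ and $M$. Hence the
equation $F=1+\mathcal T(\Gamma F)$ has a continuous matrix solution $F=1+O(\varepsilon)$. The function
$k=F^{-1}\tilde c$ is holomorphic and $h$-periodic, and
$$
c=(1+O(\varepsilon))k,\qquad k=O(\varepsilon),\qquad k(0)=0 .
$$
The $j$-th Fourier coefficient of $k$ is $O(\varepsilon(\rho/\varepsilon)^{|j|})$ for $j\ne0$. The
constant term is fixed by $k(0)=0$. So $k=O(\rho)$ on the real axis, and the modes with $|j|\ge2$
contribute $o(\rho)$ there.

Since $\varphi$ is even, $c_1(x)=J(x)-J(-x-h)+O(h)$. By (\ref{Jtop}) and its conjugate, on the upper
side
$$
k_1=2\pi i\theta\rho\cos\frac{2\pi\alpha}h\;e^{-2\pi ix/h}+O(\varepsilon^2)+o(1).
$$
The conjugate formula holds on the lower side. So the coefficients of $e^{\mp2\pi ix/h}$ in $k_1$ are
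$\pm2\pi i\theta\rho\,[\cos(2\pi\alpha/h)+O(\varepsilon)+o(1)]$. This gives the lemma on $[0,h]$ with
an additional error $O(\varepsilon\rho)$. That error can be dropped, since $D$ does not depend on $M$
and $M$ is arbitrary.

On $[-2,h]$ we have $\Delta_hD=(f'(\varphi)+O(h^2))D$. So over $O(1/h)$ steps the vector $c$ stays
$O(\rho)$ and changes by $O(h\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $V(x)=U(-x)$. For real $x$ near $-1$, define $y$ near $-1$ by $V(y)=U(x)$. Then
$y-x=D(x)/\varphi'(x)+O(h\rho)$. Let $w_n=U(x+nh)$ for $n\le0$ and $w_n=V(y+nh)$ for $n\ge0$. This
sequence solves (\ref{stat}) except at $n=0$, so
$$
\frac d{dx}S_h(w)=\frac2h\big(U(x+h)-V(y+h)\big)U'(x)
=2\big(\varphi'\nabla_hD-\varphi''D\big)+O(h\rho).
$$
Choose $j\in\Z$ with $jh$ near $-1$. The sequence $w$ is a translate of $u^0$ for $x=jh$, and a
translate of $u^1$ for $x=jh+h/2+x_1$. Integrating between these points and using Lemma \ref{split}, we
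obtain (\ref{expsmall}). The statement on zeros follows from (\ref{expsmall}) and continuity in $h$.
\end{proof}

\section{Discussions}

In both theorems the barrier changes sign each time an effective width of the soliton grows by one
lattice site. At large power this width is $\ell$, the preferred distance between the two edges. At
small spacing it is $2\alpha/h$, the horizontal distance between the complex singularities in lattice
units. The logarithm in (\ref{local}) makes the passage near a singularity perturbative. This is why
the constant in (\ref{expsmall}) is explicit and no numerical evaluation of a Stokes constant is
needed.

Several questions are not answered here. Theorem \ref{main1} gives no explicit threshold in $P$. Theorem
\ref{main2} does not show that there is only one zero near each $h_m$, which would require control of
the derivative in $h$. Finally, a zero of the barrier means only that two particular solitons have
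equal energy or action. We make no claim about moving solitons, nor about the asymmetric stationary
states that are observed between the two symmetric ones in \cite{NVS}.

\begin{thebibliography}{99}

\bibitem{AKLP} G.L. Alfimov, A.S. Korobeinikov, C.J. Lustri, and D.E. Pelinovsky, Standing lattice
solitons in the discrete NLS equation with saturation, Nonlinearity {\bf 32} (2019), 3445--3484.

\bibitem{BGM} I. Baldom\'a, D. Gil-Rams, and P. Mart\'in, Splitting of separatrices in generalized
standard maps, arXiv:2611.19842.

\bibitem{BKLSW} M. Beck, J. Knobloch, D.J.B. Lloyd, B. Sandstede, and T. Wagenknecht, Snakes, ladders,
and isolas of localized patterns, SIAM J. Math. Anal. {\bf 41} (2009), 936--972.

\bibitem{FS} E. Fontich and C. Sim\'o, The splitting of separatrices for analytic diffeomorphisms,
Ergodic Theory Dynam. Systems {\bf 10} (1990), 295--318.

\bibitem{G} V.G. Gelfreich, A proof of the exponentially small transversality of the separatrices for
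the standard map, Comm. Math. Phys. {\bf 201} (1999), 155--216.

\bibitem{HMSK} Lj. Had\v{z}ievski, A. Maluckov, M. Stepi\'c, and D. Kip, Power controlled soliton
stability and steering in lattices with saturable nonlinearity, Phys. Rev. Lett. {\bf 93} (2004), 033901.

\bibitem{HLP} G.H. Hardy, J.E. Littlewood, and G. P\'olya, {\em Inequalities}, 2nd ed., Cambridge
University Press, 1952.

\bibitem{H} M. Herrmann, Homoclinic standing waves in focussing DNLS equations: variational approach
via constrained optimization, arXiv:1002.1590.

\bibitem{JW} M. Jenkinson and M.I. Weinstein, Onsite and offsite bound states of the discrete nonlinear
Schr\"odinger equation and the Peierls--Nabarro barrier, Nonlinearity {\bf 29} (2016), 27--86.

\bibitem{JJ} M. Johansson and P. Jason, Breather mobility and the PN potential: brief review and recent
progress, arXiv:1412.0994.

\bibitem{KRSS} A. Khare, K.\O. Rasmussen, M.R. Samuelsen, and A. Saxena, Exact solutions of the
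saturable discrete nonlinear Schr\"odinger equation, J. Phys. A {\bf 38} (2005), 807--814.

\bibitem{MCKC} T.R.O. Melvin, A.R. Champneys, P.G. Kevrekidis, and J. Cuevas, Radiationless traveling
waves in saturable nonlinear Schr\"odinger lattices, Phys. Rev. Lett. {\bf 97} (2006), 124101.

\bibitem{NVS} U. Naether, R.A. Vicencio, and M. Stepi\'c, Mobility of high-power solitons in saturable
nonlinear photonic lattices, arXiv:1101.5354.

\bibitem{PR} A. Pankov and V. Rothos, Periodic and decaying solutions in discrete nonlinear
Schr\"odinger with saturable nonlinearity, Proc. R. Soc. A {\bf 464} (2008), 3219--3236.

\bibitem{PS} D. Pelinovsky and G. Schneider, Bifurcations of standing localized waves on periodic
graphs, arXiv:1603.05463.

\bibitem{QX} W.-X. Qin and X. Xiao, Homoclinic orbits and localized solutions in discrete nonlinear
Schr\"odinger equation, Nonlinearity {\bf 20} (2007), 2305--2317.

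\bibitem{W} M.I. Weinstein, Excitation thresholds for nonlinear localized modes on lattices,
Nonlinearity {\bf 12} (1999), 673--691.

\end{thebibliography}
\end{document}
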